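\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ordRes}{ordRes}
\DeclareMathOperator{\Crucial}{Crucial}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{mainth}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Okuyama's formulas]
{A short proof of Okuyama's geometric formulas in non-archimedean dynamics}
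\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Okuyama's theorem expressing Rumely's resultant
function of a non-archimedean rational function $f=P/Q$ in terms of the
hyperbolic metric, for an arbitrary base point. The proof consists in
factoring the polynomial $P-wQ$ and letting $w$ tend to the base point. It
needs neither a case analysis nor the Laplacian, and it yields a closed
formula in terms of $Q$ and $P-zQ$. From that formula we also derive the
geometric formulas for Rumely's weight function and crucial measure, and the
quantitative equidistribution of the crucial measures with a smaller error
term.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a complete and algebraically closed non-archimedean field, of any
characteristic, whose absolute value $|\cdot|$ is non-trivial. We write
$\cO_K$ for its valuation ring and $k$ for its residue field. The Berkovich
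projective line $\sP^1$ is a compact tree in which $\bP^1=\bP^1(K)$ is dense,
and $\sH^1:=\sP^1\setminus\bP^1$ carries the hyperbolic metric $\rho$. A point
$x\in\sA^1:=\sP^1\setminus\{\infty\}$ is a multiplicative seminorm $|\cdot|_x$
on $K[z]$, and $\diam x:=\inf_{a\in K}|z-a|_x$. The Gauss point is denoted by
$o$. The \emph{median} $x\wedge_y u$ of $x,y,u\in\sP^1$ is the common point of
the intervals $[x,y]$, $[y,u]$, and $[u,x]$; it is symmetric in $x,y,u$.

Throughout, $f\in K(z)$ has degree $d>1$. A \emph{lift} of $f$ is a pair
$F=(F_0,F_1)$ of binary forms of degree $d$ with $f(z)=F_1(1,z)/F_0(1,z)$, and
it is \emph{minimal} if the largest absolute value of its coefficients is $1$.
The absolute value of the homogeneous resultant
\[
 R(f):=|\Res(\text{a minimal lift of }f)|
\]
depends only on $f$. Rumely \cite{Rumely15} showed that
$h(o)\mapsto-\log R(h^{-1}\circ f\circ h)$, $h\in\PGL(2,K)$, extends from the
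type II points to a continuous function $\ordRes_f$ on $(\sH^1,\rho)$. He then
described its minimum locus by means of a weight function $w_f$ and the
crucial measure $\nu_f$ \cite{Rumely14,Rumely17}. Okuyama \cite{Oku20} found
formulas for all three objects in terms of the geometry of $(\sH^1,\rho)$.

Our purpose is to give a short proof of the main theorem of \cite{Oku20},
which is Theorem \ref{th:main} below. We then show that the same approach
also shortens its principal applications.

\subsection{The crucial function and $\ordRes_f$}
For $x,y\in\sH^1$, set
\begin{equation}\label{eq:D}
 D_f(x,y):=\frac{\rho(x,y)}{2}
 +\frac{\rho(x,f(x)\wedge_y x)
 -\int_{\sP^1}\rho(y,x\wedge_y\cdot)\,\rd(f^*\delta_y)}{d-1},
\end{equation}
where $f^*\delta_y=\sum_{u\in f^{-1}(y)}\deg_u(f)\,\delta_u$. Okuyama's
\emph{crucial function} is $\Crucial_f:=D_f(\cdot,o)$.

\begin{mainth}[{Okuyama \cite[Theorem 1]{Oku20}}]\label{th:main}
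For every $h\in\PGL(2,K)$,
\begin{equation}\label{eq:resultant}
 \Crucial_f(h(o))=-\frac{1}{2d(d-1)}\log\frac{R(h^{-1}\circ f\circ h)}{R(f)}.
\end{equation}
The function $\Crucial_f$ is continuous on $(\sH^1,\rho)$, and
\begin{equation}\label{eq:difference}
 \Crucial_f(x)-\Crucial_f(y)=D_f(x,y)\quad\text{for all }x,y\in\sH^1.
\end{equation}
\end{mainth}

In particular, $\ordRes_f=2d(d-1)\Crucial_f-\log R(f)$ on $\sH^1$.

Fix a minimal lift $F$ of $f$, and put $Q(z):=F_0(1,z)$ and $P(z):=F_1(1,z)$.
We deduce all three assertions by identifying $(d-1)\Crucial_f$ with
\begin{equation}\label{eq:Phi}
 \Phi(x):=\log\max\bigl\{(\diam x)|Q|_x,\ |P-zQ|_x\bigr\}
 -\frac{d+1}{2}\log\diam x,\qquad x\in\sH^1.
\end{equation}

The proof in \cite[\S3]{Oku20} obtains \eqref{eq:resultant} by examining seven
configurations of points, and the continuity by examining nine local cases. It
then gets \eqref{eq:difference} for $y$ of type II by conjugation, and for
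general $y$ by a continuity argument based on Green's formula. We know of no
other proof; the later papers \cite{Oku24,Oku26} quote the result. Below,
\eqref{eq:difference} is proved first, by one computation valid for all
$x,y\in\sH^1$, and the continuity is read off from \eqref{eq:Phi}.

Two ingredients are not new. The computation of the resultant of an affine
conjugate is Rumely's \cite[\S1]{Rumely15}, and is also the starting point of
Jacobs \cite[\S3]{Jacobs17} and of \cite[\S3]{Oku20}, both of whom relate it
to Hsia kernels. The identity \eqref{eq:key}, which we prove directly, is a
form of the known compatibility of potentials with pullback
\cite[\S9.5]{BR10}.

\subsection{The weight function and the crucial measure}
Each direction $v\in T_x\sP^1$ corresponds to a component $U_v$ of
$\sP^1\setminus\{x\}$. We write $\rd_v$ for the derivative in the direction
$v$ with respect to $\rho$, and $f_*$ for the tangent map of $f$. Let
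$\Fix(f)$ be the set of fixed points of $f$ in $\bP^1$.

\begin{definition}[{Rumely \cite[Definitions 8 and 9]{Rumely14}}]\label{def:weight}
For $x\in\sH^1$, let $V_x$ be the set of $v\in T_x\sP^1$ such that $U_v$ meets
$\Fix(f)$, and set
\[
 w_f(x):=\begin{cases}
 \deg_x(f)-1+\#\{v\in V_x:f_*v\ne v\}&\text{if }f(x)=x,\\
 \max\{0,\#V_x-2\}&\text{if }f(x)\neq x.
 \end{cases}
\]
Set also $w_f:=0$ on $\bP^1$ and $\nu_f:=(d-1)^{-1}\sum_xw_f(x)\delta_x$.
\end{definition}

A \emph{finite subtree} $\Gamma$ is the subtree of $\sP^1$ spanned by a finite
set, and is \emph{non-trivial} if it is not a point. Let
$r_\Gamma:\sP^1\to\Gamma$ be the retraction. For non-trivial $\Gamma$ and a
piecewise affine function $\phi$ on $\Gamma\cap\sH^1$, set
\[
 \Delta_\Gamma\phi:=\sum_{x\in\Gamma}
 \Bigl(\sum_{v\in T_x\Gamma}\rd_v\phi\Bigr)\delta_x
 \quad\text{and}\quad
 \nu_\Gamma:=\sum_{x\in\Gamma}\Bigl(1-\frac{\#T_x\Gamma}{2}\Bigr)\delta_x,
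\]
where at a type I point $\rd_v\phi$ means the slope on the adjacent edge.
Following \cite{Oku20}, put
$\nu_{f,\Gamma}:=\Delta_\Gamma\Crucial_f+\nu_\Gamma$, regarded as a measure on
$\sP^1$. Finally, $\Gamma_{\FR}$ denotes the subtree spanned by $\Fix(f)$ and
the type II fixed points $x$ with $\deg_x(f)>1$.

\begin{mainth}\label{th:weight}
{\rm(i)} The measure $\nu_f$ has total mass $1$, and for every direction $v$
at a type {\rm II} point,
\begin{equation}\label{eq:truncation}
 \nu_f(U_v)=\min\Bigl\{1,\max\Bigl\{0,\frac12-\rd_v\Crucial_f\Bigr\}\Bigr\}.
\end{equation}

{\rm(ii)} For every non-trivial finite subtree $\Gamma$ and every $y\in\sH^1$,
\begin{equation}\label{eq:geometric}
 (d-1)\nu_{f,\Gamma}
 =\Delta_\Gamma\bigl(x\mapsto\rho(x,f(x)\wedge_yx)\bigr)
 +(r_\Gamma)_*(f^*\delta_y-\delta_y),
\end{equation}
and $\rd_v\Crucial_f=\frac12-\nu_{f,\Gamma}(U_v)$ for all
$x\in\Gamma\cap\sH^1$ and $v\in T_x\Gamma$.

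{\rm(iii)} The subtree $\Gamma_{\FR}$ is finite and non-trivial, and
$\nu_{f,\Gamma_{\FR}}=\nu_f$. The function $w_f$ is unchanged if $\Fix(f)$ is
replaced by $\Gamma_{\FR}$ in Definition $\ref{def:weight}$.
\end{mainth}

Parts (ii) and (iii) are \cite[Theorems 3(i), 4(i), and Corollary 2]{Oku20}.
The truncation formula \eqref{eq:truncation} lets us prove them without
Rumely's tree intersection theorem or his third identification lemma. The
equality $\nu_f(\sP^1)=1$ is Rumely's weight formula. Faber and Patra have
given another proof of it \cite{FP1}, and have also counted the weight in
certain domains \cite{FP2}.

\subsection{Application to dynamics}
Let $\mu_f$ be the equilibrium measure of $f$ and $\Delta$ the Laplacian on
$\sP^1$. For $y\in\sH^1$, set
\[
 C_{y,f}:=\sup_{x\in\sP^1}\int_{\sP^1}\rho(y,x\wedge_y\cdot)\,
 \rd(f^*\delta_y)<\infty.
\]

\begin{mainth}\label{th:equidist}
Let $\Gamma$ be a finite subtree contained in $\sH^1$, and let $\phi$ be a
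continuous function on $\sP^1$ such that $\phi=\phi\circ r_\Gamma$ and
$\Delta\phi$ is a finite signed measure. Then for all $n\ge1$ and $y\in\sH^1$,
\[
 \biggl|\int_{\sP^1}\phi\,\rd(\nu_{f^n}-\mu_f)\biggr|
 \le\frac{C_{y,f}/(d-1)+2\sup_\Gamma\rho(\cdot,y)}{d^n-1}\,
 |\Delta\phi|(\sP^1).
\]
\end{mainth}

The rate $O(d^{-n})$ is due to Jacobs \cite{Jacobs17}. The bound in
\cite[Theorem 6]{Oku20} has $2C_{y,f}$ in place of $C_{y,f}$, and a further
term involving $\sup|\phi|$ and the number of end points of $\Gamma$.

\subsection{Organization of the paper}
Section \ref{sec:background} lists the standard facts that we use. Theorem
\ref{th:main} is proved in Section \ref{sec:main}, which depends only on
Subsections \ref{sec:hsia} and \ref{sec:pullback}. Theorems \ref{th:weight}
and \ref{th:equidist} are proved in Sections \ref{sec:weight} and
\ref{sec:equidist}. We do not revisit the other results of \cite{Oku20}.

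\section{Background}\label{sec:background}

Our general reference is \cite{BR10}. Topological terms refer to the weak
topology of $\sP^1$ unless $\rho$ is mentioned.

\subsection{The Hsia kernel and the hyperbolic metric}\label{sec:hsia}
The logarithm of the Hsia kernel on $\sA^1$ is
\begin{equation}\label{eq:g}
 g(x,y):=\log\diam(x\wedge_\infty y)
 =\log\inf_{a\in K}\max\{|z-a|_x,|z-a|_y\}
\end{equation}
(see \cite[\S2.7 and \S4.1]{BR10}). Thus $g(x,x)=\log\diam x$, and
$g(x,a)=\log|z-a|_x$ for $a\in K$; both are $1$-Lipschitz functions of $x$ on
$(\sH^1,\rho)$. For fixed $x\in\sH^1$, the function $u\mapsto g(x,u)$ is
finite and continuous on $\sA^1$, and equals $\log|z|_u$ when $|z|_u>|z|_x$.
By the definition of $\rho$,
\begin{equation}\label{eq:rho}
 \rho(x,y)=2g(x,y)-g(x,x)-g(y,y).
\end{equation}
Since $(\sH^1,\rho)$ is a metric tree, for $x,y,u\in\sH^1$ we have
\begin{equation}\label{eq:median}
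\begin{aligned}
 \rho(y,x\wedge_yu)&=\tfrac12\bigl(\rho(x,y)+\rho(y,u)-\rho(x,u)\bigr)\\
 &=g(x,y)+g(y,u)-g(x,u)-g(y,y).
\end{aligned}
\end{equation}

\subsection{Pullbacks and resultants}\label{sec:pullback}
The map $f$ acts continuously on $\sP^1$ and preserves types. For
$x\in\sH^1$, the seminorm $|\cdot|_x$ extends to an absolute value on $K(z)$,
and $|\ell|_{f(x)}=|\ell\circ f|_x$ for $\ell\in K(z)$. The measure
$f^*\delta_w$ has mass $d$ for every $w\in\sP^1$, and the local degree is the
usual multiplicity on $\bP^1$. If $V$ is a domain and $U$ is a component of
$f^{-1}(V)$, then $(f^*\delta_w)(U)$ is independent of $w\in V$
(see \cite[Chapter 9]{BR10}, \cite[\S2]{FR10}). Consequently,
\begin{equation}\label{eq:push}
 w\mapsto\int_{\sP^1}\psi\,\rd(f^*\delta_w)
 \text{ is continuous for every continuous }\psi:\sP^1\to\mathbb{R}.
\end{equation}
Indeed, surround the preimages of $w_0$ by disjoint open sets $W_j$ on which
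$\psi$ is nearly constant. By compactness, $f^{-1}(V)\subset\bigcup_jW_j$ for
a small domain $V\ni w_0$, and then each $(f^*\delta_w)(W_j)$ is constant for
$w\in V$.

The orbit of $o$ under $\PGL(2,K)$ is the set of type II points, and its
stabilizer is $\PGL(2,\cO_K)$. For $c\in K^*$ and $H\in\GL(2,K)$,
\begin{equation}\label{eq:res}
 \Res(c\cdot H^{-1}\circ F\circ H)=c^{2d}(\det H)^{d(d-1)}\Res F
\end{equation}
\cite[Exercise 2.7]{Silverman}. Conjugation by $\GL(2,\cO_K)$ preserves
minimality of lifts, so $R$ is invariant under conjugation by $\PGL(2,\cO_K)$.

\subsection{Reduction}\label{sec:reduction}
Identify $T_o\sP^1$ with $\bP^1(k)$. Write the reduction of the minimal lift
$F$ as $(AG_0,AG_1)$, where $G_0,G_1$ are coprime forms over $k$ of degree
$d_0\ge0$ and $A\neq0$ is a form of degree $d-d_0$. Let $\tau$ be the self-map
of $T_o\sP^1$ defined by $(G_0,G_1)$. By a theorem of Rivera-Letelier,
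$f(o)=o$ if and only if $d_0>0$, and in that case $d_0=\deg_o(f)$ and
$\tau=f_*$ (see \cite[Lemma 2.17 and Corollary 9.27]{BR10},
\cite[\S1]{Rumely14}).

He also showed that a fixed point of type III or IV has local degree $1$ and
that all its directions are fixed (see \cite[Lemma 10.80]{BR10}). A point of
type III or IV has at most two directions. Hence $w_f$ vanishes outside the
type II points, and this stays true if $\Fix(f)$ is replaced by $\Gamma_{\FR}$
in Definition \ref{def:weight}.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

For $x\in\sH^1$ and $a\in K$, the strong triangle inequality gives
\begin{equation}\label{eq:ultra}
 \max\{|z-a|_x,|f-a|_x\}=\max\{|z-a|_x,|f-z|_x\}.
\end{equation}
Taking the infimum over $a$, we get
$g(x,f(x))=\log\max\{\diam x,|f-z|_x\}$ from \eqref{eq:g}. So \eqref{eq:Phi}
reads
\begin{equation}\label{eq:Phig}
 \Phi(x)=\log|Q|_x+g(x,f(x))-\frac{d+1}{2}g(x,x).
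\end{equation}

{\bfseries (a)} We begin with \eqref{eq:difference}. Fix $x,y\in\sH^1$. For
$w\in K\setminus\{f(\infty)\}$, factor
\[
 Q\cdot(f-w)=P-wQ=c\prod_{j=1}^d(z-u_j),
\]
so that $f^*\delta_w=\sum_j\delta_{u_j}$. Applying
$\log|\cdot|_x-\log|\cdot|_y$ removes $c$ and gives
\begin{equation}\label{eq:key}
 \int_{\sP^1}\bigl(g(x,\cdot)-g(y,\cdot)\bigr)\rd(f^*\delta_w)
 =\log\frac{|Q|_x}{|Q|_y}+g(f(x),w)-g(f(y),w).
\end{equation}
The integrand is continuous on $\sA^1$ and vanishes near $\infty$, so it
extends continuously to $\sP^1$. By \eqref{eq:push}, the left side is
continuous in $w\in\sA^1$, as is the right side. Since
$K\setminus\{f(\infty)\}$ is dense in $\sA^1$, the identity \eqref{eq:key}
also holds for $w=y$.

By \eqref{eq:rho}, \eqref{eq:median}, and \eqref{eq:key} with $w=y$, the three
terms of $(d-1)D_f(x,y)$ are
\begin{align*}
 \frac{d-1}{2}\rho(x,y)
 &=(d-1)g(x,y)-\frac{d-1}{2}\bigl(g(x,x)+g(y,y)\bigr),\\
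 \rho(x,f(x)\wedge_yx)
 &=g(x,y)+g(x,f(x))-g(f(x),y)-g(x,x),\\
 -\int_{\sP^1}\rho(y,x\wedge_y\cdot)\,\rd(f^*\delta_y)
 &=-d\,g(x,y)+d\,g(y,y)\\
 &\qquad+\log\frac{|Q|_x}{|Q|_y}+g(f(x),y)-g(f(y),y).
\end{align*}
In their sum, $g(x,y)$ and $g(f(x),y)$ cancel. By \eqref{eq:Phig}, what
remains is
\begin{equation}\label{eq:sum}
 (d-1)D_f(x,y)=\Phi(x)-\Phi(y).
\end{equation}
Hence $D_f(x,y)=D_f(x,o)-D_f(y,o)$, which is \eqref{eq:difference}. As $F$ is
minimal, $\Phi(o)=\log\max\{|Q|_o,|P|_o\}=0$, and so
\begin{equation}\label{eq:closed}
 (d-1)\Crucial_f=\Phi\quad\text{on }\sH^1.
\end{equation}

{\bfseries (b)} The non-zero polynomials $Q$ and $P-zQ$ split into linear
factors. Hence $\log|Q|_x$ and $\log|P-zQ|_x$, like $\log\diam x$, are
Lipschitz on $(\sH^1,\rho)$. By \eqref{eq:Phi} and \eqref{eq:closed}, so is
$\Crucial_f$.

{\bfseries (c)} Both sides of \eqref{eq:resultant} depend only on $x:=h(o)$,
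so we may take $h(z)=a+bz$. Then $|z-a|_x=|b|=\diam x$. By \eqref{eq:res} with
$H(p_0,p_1)=(p_0,ap_0+bp_1)$ and $c=b$, the pair $(bQ\circ h,(P-aQ)\circ h)$
defines a lift of $h^{-1}\circ f\circ h$ with resultant $b^{d(d+1)}\Res F$.
By \eqref{eq:ultra}, the largest absolute value of its coefficients is
\[
 M:=\max\{|bQ|_x,|P-aQ|_x\}=\max\{|bQ|_x,|P-zQ|_x\}.
\]
Therefore
\[
 -\log\frac{R(h^{-1}\circ f\circ h)}{R(f)}=2d\log M-d(d+1)\log|b|=2d\,\Phi(x),
\]
and \eqref{eq:resultant} follows from \eqref{eq:closed}. \qed

\section{Proof of Theorem \ref{th:weight}}\label{sec:weight}

Parametrize a ray towards $\infty$ by $t=\log\diam$. By \eqref{eq:Phi}, the
function $\Phi+\frac{d+1}{2}t$ on it has finitely many affine pieces, each of
the form $jt+\log|c|$ with $j\in\mathbb{Z}$ and $c\in K^*$. Since $|K^*|$ is
divisible, the breaks occur at type II points. Thus every non-trivial finite
subtree can be cut at finitely many type II points into edges on which $\Phi$
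is affine. We always use such a subdivision, adding vertices when convenient.

For a direction $v$, set
\[
 \alpha(v):=\frac{d-1}{2}-\rd_v\Phi,\qquad
 \beta(v):=\min\{d-1,\max\{0,\alpha(v)\}\}.
\]
By \eqref{eq:sum} and \eqref{eq:D}, these numbers are independent of the
projective coordinate. We identify an oriented edge with its initial direction
$v$, and write $\bar v$ for the reversed edge. Then
\begin{equation}\label{eq:reverse}
 \alpha(v)+\alpha(\bar v)=\beta(v)+\beta(\bar v)=d-1.
\end{equation}
For $\gamma\in\{\alpha,\beta\}$ and a vertex $x$ of a subdivided tree
$\Gamma$, put $\partial\gamma(x):=d-1-\sum_{v\in T_x\Gamma}\gamma(v)$.
If $v$ is an oriented edge and $U_v$ contains $N$ vertices, then these are
joined by $N-1$ edges, and the only other oriented edge starting from one of
them is $\bar v$. Hence
\begin{equation}\label{eq:count}
 \sum_{\text{vertices }x\in U_v}\partial\gamma(x)
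 =N(d-1)-(N-1)(d-1)-\gamma(\bar v)=\gamma(v).
\end{equation}

Let $x_t$ be the point given by the disk $\{|z|\le e^{-t}\}$. By
\eqref{eq:Phi},
\begin{equation}\label{eq:axis}
 \Phi(x_t)=\log\max\{|zQ|_{x_t},|P|_{x_t}\}+\frac{d+1}{2}t.
\end{equation}
For large $t$, the value of $\alpha$ in the direction of $0$ is therefore
$\min\{\ord_0(zQ),\ord_0P\}-1$, which is $\le0$ because $P$ and $Q$ are
coprime. Changing the coordinate, we conclude that
\begin{equation}\label{eq:leaf}
 \beta(v)=0\quad\text{for every oriented edge $v$ ending at a type I point.}
\end{equation}

The next lemma contains all the local information we need. Formula
\eqref{eq:depth} in its proof is the type II case of Okuyama's slope formula
\cite[Theorem 1]{Oku24}, and the reduction of the fixed point form follows
Rumely \cite[\S2]{Rumely14}.

\begin{lemma}\label{th:local}
Let $x$ be a type {\rm II} point. Choose a coordinate in which $x=o$, and let
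$\tau$ be as in Subsection $\ref{sec:reduction}$.
\begin{enumerate}
\item For every $v\in T_x\sP^1$, we have $-1\le\alpha(v)\le d$. If $v\in V_x$,
then $\alpha(v)\ge0$, and the converse holds when $\tau\ne\Id$.
\item $w_f(x)+\sum_{v\in T_x\sP^1}\beta(v)=d-1$.
\item If $w_f(x)>0$, then $x\in\Gamma_{\FR}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $s(v):=\ord_vA$, so that $\sum_vs(v)=d-d_0$. We claim that
\begin{equation}\label{eq:depth}
 \alpha(v)=\begin{cases}s(v)&\text{if }\tau(v)=v,\\
 s(v)-1&\text{if }\tau(v)\ne v.\end{cases}
\end{equation}
We may assume that $v$ points to $0$. Then \eqref{eq:axis} for small $t\ge0$
gives
\[
 \alpha(v)=s(v)+\min\{\ord_0(zG_0(1,z)),\ord_0G_1(1,z)\}-1.
\]
Since $G_0$ and $G_1$ are coprime, the minimum is $1$ if $G_1(1,0)=0$ and is
$0$ otherwise. This proves \eqref{eq:depth}, and with it the bounds on
$\alpha$. If $\tau=\Id$, then $\alpha(v)\ge0$ for all $v$. If $\tau\ne\Id$,
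then the form $p_0F_1-p_1F_0$ defining $\Fix(f)$ has the non-zero reduction
$A\cdot(p_0G_1-p_1G_0)$, whose zero set is therefore $V_x$. Thus
\begin{equation}\label{eq:V}
 V_x=\{v:s(v)>0\text{ or }\tau(v)=v\}=\{v:\alpha(v)\ge0\}
 \quad\text{if }\tau\neq\Id.
\end{equation}

(2) Let $\sigma$ be the number of $v$ with $s(v)>0$ and $\tau(v)\ne v$. By
\eqref{eq:V}, $\sigma=\#\{v\in V_x:\tau(v)\ne v\}$, and this is $\#V_x-1$ when
$\tau$ is constant. Hence, using also \eqref{eq:depth},
\[
 w_f(x)=\max\{0,d_0+\sigma-1\},\qquad
 \sum_v\max\{0,\alpha(v)\}=d-d_0-\sigma.
\]
If $d_0+\sigma\ge1$, no $\alpha(v)$ exceeds $d-1$, so the last sum is
$\sum_v\beta(v)$ and (2) follows. If $d_0=\sigma=0$, then $s$ is concentrated
at the constant value of $\tau$. There $\beta=d-1$, elsewhere $\beta=0$, and
$w_f(x)=0$.

(3) If $w_f(x)>0$, then $d_0\ge2$ or $\sigma\ge1$. In the first case
$x\in\Gamma_{\FR}$ by definition. In the second, $V_x$ contains a direction
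moved by $\tau$ and, by \eqref{eq:V}, a direction fixed by $\tau$. So $x$ lies
between two points of $\Fix(f)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:weight}${\rm(i)}]
Let $v$ be a direction at a type II point $x$. Choose a tree $\Gamma$, spanned
by finitely many type I points including $\infty$ and the zeros of
$Q\cdot(P-zQ)$, such that $x$ is a vertex and $v\in T_x\Gamma$.

On each component of $\sP^1\setminus\Gamma$, the seminorms of $Q$ and $P-zQ$
are constant. By \eqref{eq:Phi}, $\Phi$ has slopes $(d\pm1)/2$ as one moves
away from $\Gamma$. So $\beta=0$ in every direction leaving $\Gamma$, and
$\beta=d-1$ in the direction of $\Gamma$ at every type II point outside
$\Gamma$.

By Lemma \ref{th:local}(2), $w_f$ therefore vanishes outside $\Gamma$ and
equals $\partial\beta$ at the type II vertices. By \eqref{eq:reverse} and the
same lemma, it vanishes inside the edges. At the type I vertices,
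$\partial\beta=0=w_f$ by \eqref{eq:leaf} and \eqref{eq:reverse}. Now
\eqref{eq:count} gives
\begin{equation}\label{eq:mass}
 \sum_{x'\in U_v}w_f(x')=\beta(v),
\end{equation}
which is \eqref{eq:truncation}. Summing over $v\in T_x\sP^1$ and using Lemma
\ref{th:local}(2), we get $\nu_f(\sP^1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:weight}${\rm(ii)}]
For $u\in\sH^1$, the function $\rho(\cdot,u)$ on $\Gamma$ has slope $-1$
towards $r_\Gamma(u)$ and slope $1$ in all other directions. So
$\frac12\Delta_\Gamma\rho(\cdot,u)=(r_\Gamma)_*\delta_u-\nu_\Gamma$, and by
\eqref{eq:median},
\[
 \Delta_\Gamma\rho(y,\cdot\wedge_yu)=(r_\Gamma)_*(\delta_y-\delta_u).
\]
Applying $\Delta_\Gamma$ to \eqref{eq:difference} in the variable $x$ now
gives \eqref{eq:geometric}. Next, by the definitions, $(d-1)\nu_{f,\Gamma}$ is
supported on the vertices and has mass $\partial\alpha(x)$ at a vertex $x$.
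Making the given point a vertex, we get $(d-1)\nu_{f,\Gamma}(U_v)=\alpha(v)$
from \eqref{eq:count}. This is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:weight}${\rm(iii)}]
The type II points used to span $\Gamma_{\FR}$ have positive weight, so
$\Gamma_{\FR}$ is a finite subtree by (i). It contains $\Fix(f)\neq\emptyset$
and, by Lemma \ref{th:local}(3), the non-empty support of $\nu_f$. Hence it is
non-trivial.

Let $v$ be a direction at a type II point $x$ such that $U_v$ meets
$\Gamma_{\FR}$. As $\sP^1\setminus U_v$ is a subtree, $U_v$ contains a point
of $\Fix(f)$ or a point of positive weight. By Lemma \ref{th:local}(1) or by
\eqref{eq:mass}, respectively, $\alpha(v)\ge0$. If $\tau\ne\Id$ at $x$, it
follows that $v\in V_x$. If $\tau=\Id$, no direction is counted in Definition
\ref{def:weight}. This proves the last assertion of (iii).

It also shows that $\alpha\ge0$ on both orientations of each edge of
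$\Gamma_{\FR}$, so $\alpha=\beta$ on these edges by \eqref{eq:reverse}. In the
directions leaving $\Gamma_{\FR}$, we have $\beta=0$ by \eqref{eq:mass} and
Lemma \ref{th:local}(3). Include the support of $\nu_f$ among the vertices,
all of which are of type I or II. By Lemma \ref{th:local}(2) and
\eqref{eq:leaf}, every vertex $x$ satisfies
\[
 (d-1)\nu_{f,\Gamma_{\FR}}(\{x\})=\partial\alpha(x)=\partial\beta(x)=w_f(x).
 \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:equidist}}\label{sec:equidist}

Fix $y\in\sH^1$. For a positive Radon measure $\nu$ on $\sP^1$ and
$x\in\sH^1$, put
\[
 p_\nu(x):=\int_{\sP^1}\rho(y,x\wedge_y\cdot)\,\rd\nu,
 \quad\text{so that}\quad 0\le p_\nu(x)\le\nu(\sP^1)\rho(x,y).
\]
We use the following standard facts \cite[Chapters 5, 9, and 10]{BR10}, where
our $\Delta$ has the sign opposite to that of \cite{BR10}. We have
$\Delta p_\nu=\nu(\sP^1)\delta_y-\nu$. The operator $\Delta$ is symmetric,
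commutes with $f^*$, and annihilates only the constants. Finally,
$f^*\mu_f=d\cdot\mu_f$, and $p:=p_{\mu_f}$ is bounded.

Comparing Laplacians and values at $y$, we find that
\begin{equation}\label{eq:invariance}
 p_{(f^n)^*\delta_y}=d^np-p\circ f^n+p(f^n(y))\quad\text{on }\sH^1.
\end{equation}
For $n=1$ this gives $d\sup p\le C_{y,f}+\sup p$, so
$0\le p\le C_{y,f}/(d-1)$.

Let $x\in\sH^1$, and let $v_t$ be the direction towards $x$ at the point of
$[y,x)$ at distance $t$ from $y$. The step functions
$(d-1)\nu_f(U_{v_t})$ and $\beta(v_t)$ of $t$ agree on a dense set by
\eqref{eq:mass}, hence outside a finite set. So Fubini's theorem gives the
first of the equalities
\begin{align*}
 \int_0^{\rho(x,y)}\beta(v_t)\,\rd t&=(d-1)p_{\nu_f}(x),\\
 \int_0^{\rho(x,y)}\alpha(v_t)\,\rd t
 &=p_{f^*\delta_y}(x)-\rho(x,f(x)\wedge_yx),
\end{align*}
and \eqref{eq:sum} gives the second. By Lemma \ref{th:local}(1),
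$|\beta(v_t)-\alpha(v_t)|\le1$ outside a finite set, so the two integrals
differ by at most $\rho(x,y)$. Applying this to $f^n$ and inserting
\eqref{eq:invariance}, we obtain
\begin{multline*}
 (d^n-1)\,|p_{\nu_{f^n}}(x)-p(x)|\\
 \le\rho(x,y)+\bigl|p(x)-\rho(x,f^n(x)\wedge_yx)\bigr|
 +\bigl|p(f^n(y))-p(f^n(x))\bigr|.
\end{multline*}
Both $p(x)$ and $\rho(x,f^n(x)\wedge_yx)$ lie in $[0,\rho(x,y)]$, so the right
side is at most $2\rho(x,y)+C_{y,f}/(d-1)$. Since $\Delta\phi$ is supported on
$\Gamma$ and
\[
 \int_{\sP^1}\phi\,\rd(\nu_{f^n}-\mu_f)
 =\int_{\Gamma}(p-p_{\nu_{f^n}})\,\rd(\Delta\phi),
\]
the theorem follows. \qed

\end{document}
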